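\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}

\title{Locked wheels and tight bypass attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when attaching disjoint bypasses to a convex surface gives a
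tight contact structure. For a class of collections that includes
every collection on a surface with simply connected positive and
negative regions, we give a necessary and sufficient condition: every
polygonal \emph{wheel} must be \emph{locked}. This extends the pinwheel
theorem of Honda, Kazez and Mati\'c from the disk to surfaces of any
genus. For arbitrary collections we prove that tightness is
\PSPACE-complete on surfaces with boundary and \PSPACE-hard on closed
surfaces. So no criterion of pinwheel type exists in general, unless
$\NP=\PSPACE$.
\end{abstract}

\section{Introduction}

Throughout, contact structures are cooriented, and $\Sigma\neq S^2$ is
a connected convex surface, closed or compact with Legendrian boundary.
Its dividing set is $\Gamma$, and its positive and negative regions are
$R_\pm$. Adding a $\bdry$-parallel arc to $\Gamma$ does not affect
tightness, so we may assume that $\Gamma$ meets every component of
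$\bdry\Sigma$. Let $\cC$ be a finite collection of disjoint arcs of
attachment in the interior of $\Sigma$. Following \cite{HKM1}, we write
$(\Sigma,\cC)$ for the invariant neighborhood $\Sigma\times I$ with a
bypass attached from the front along each arc of $\cC$.

Honda, Kazez and Mati\'c proved that, if $\Sigma$ is a disk with a
tight neighborhood, then $(\Sigma,\cC)$ is tight exactly when it has no
pinwheel \cite[Theorem~1.2]{HKM1}. On other surfaces they
characterized \emph{universal} tightness by the absence of virtual
pinwheels \cite[Theorem~1.3]{HKM1}. They left open the following
question \cite[Question~4.1]{HKM1}, which is the subject of this paper.

\begin{q}\label{question}
On a general surface, what condition on $\cC$ is necessary and
sufficient for $(\Sigma,\cC)$ to be tight?
\end{q}

An arc $\delta\in\cC$ consists of two \emph{half-arcs}
$\delta^\pm\subset R_\pm$. Together with $\Gamma$, it cuts a small
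hexagonal neighborhood of itself, its \emph{tile}, into six
\emph{sectors}. We name them as follows. The vertical lines are
$\Gamma$, the horizontal line is $\delta$, the superscripts are the
signs of the regions, and we look from the front.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\raisebox{-2.1ex}[0pt][0pt]{$e^-$} & \ w^+\ & \ a^-\ &
\raisebox{-2.1ex}[0pt][0pt]{$e^+$}\\ \cline{2-3}
 & a^+ & w^- &
\end{array}
\]

A \emph{face} of a subcollection $\cS\subset\cC$ is a component of the
complement of $\Gamma$ and the arcs of $\cS$. Its \emph{edges} are the
pieces of $\Gamma$ in its boundary, and its \emph{corners} are the
sectors of arcs of $\cS$ that it contains. A face is \emph{inner} if it
misses $\bdry\Sigma$, and it is a \emph{polygon} if it is inner and
simply connected.

A \emph{wheel} is an inner face $P$ of some subcollection that has no
$a$-corners. The arcs that give its $w$-corners are its \emph{sides},
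and $P$ is also a face of the collection of its sides. A side
\emph{returns} if one of its $e$-sectors lies in $P$. Thus a pinwheel
is a polygonal wheel that has sides, none of which returns. A
\emph{lock} for $P$ is a polygonal face $Q$ of the collection of sides
of $P$, of the sign opposite to that of $P$, such that
$\bdry Q\cap\Gamma\subset\bdry P$. Locks are the anti-pinwheels of
\cite[Section~4]{HKM1}. A wheel is \emph{locked} if it has a lock.

Finally, $\cC$ is \emph{simple} if every wheel that contains only
polygonal faces of $\cC$ is itself a polygon. This holds whenever each
half-arc separates its component of $\Sigma\setminus\Gamma$, because
the faces are then joined in the pattern of a tree. In particular,
every collection is simple if the components of $\Sigma\setminus\Gamma$
are simply connected, whatever the genus of $\Sigma$.

\begin{thm}\label{main}
If $\cC$ is simple, then the following are equivalent:
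\begin{enumerate}
\item $(\Sigma,\cC)$ is tight.
\item Every polygonal wheel is locked.
\item The sutured Floer contact invariant $\EH(\Sigma,\cC)$ is nonzero
over $\Z/2$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds for every $\cC$.
\end{thm}

On a disk with a tight neighborhood the hypothesis is automatic, so
Theorem~\ref{main} covers the setting of \cite[Theorem~1.2]{HKM1}. On
other surfaces it detects tight structures that are not universally
tight (Example~\ref{tightex}).

One would like to drop the word ``simple''. Example~\ref{otex} shows
that this is impossible, and the next theorem shows that refining the
notion of a wheel will not help. As input to an algorithm,
$(\Sigma,\cC)$ is given by a triangulation of $\Sigma$ in which
$\Gamma$ and the arcs of $\cC$ are subcomplexes.

\begin{thm}\label{pspace}
Deciding whether $(\Sigma,\cC)$ is tight is \PSPACE-complete for
surfaces with nonempty boundary, and \PSPACE-hard for closed surfaces.
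\end{thm}

A pinwheel, a virtual pinwheel and an unlocked wheel are certificates
of polynomial size that can be checked in polynomial time. By
Theorem~\ref{pspace}, neither tightness nor overtwistedness of
$(\Sigma,\cC)$ is characterized by the existence of such a certificate,
unless $\NP=\PSPACE$. In this sense the general answer to
Question~\ref{question} is negative.

\begin{rmk}
The implication $(1)\Rightarrow(2)$ is essentially
\cite[Proposition~4.3]{HKM1}, and we prove it by the rotation and
folding method of that paper. The converse is the new part. Mathews
studied bypass systems on disks by means of $\EH$ \cite{M1}, and related
contact structures on $\Sigma\times I$ with certain special dividing
sets to strand algebras \cite{M2}. Combining bypass exact triangles
with a grading is a familiar technique; see \cite{EVZ,GL}.
Theorem~\ref{pspace} rests on Honda's state traversal \cite{H2}, which
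gives the upper bound almost directly, and which K\'alm\'an and Mathews
\cite{KM} also translated into moves on graphs. We know of no earlier
hardness result for tightness.
\end{rmk}

\section{Proof of Theorem~\ref{main}}

We use convex surface theory as in \cite{H1,H2}, including Legendrian
realization and Giroux's criterion \cite{Gi}. Bypasses along disjoint
arcs commute, and the contact structure on $(\Sigma,\cC)$ is invariant
in the $I$-direction outside the tiles. If an $a$-sector of $\delta$
lies in a polygon with no other corner, then the bypass along $\delta$
is trivial and does not change the contact structure \cite{H2}.

In clockwise order the sectors of a tile are
$w^+,a^-,e^+,w^-,a^+,e^-$. A bypass rotates the three dividing arcs in
the tile clockwise by one sector, as seen from the side on which it is
attached. The arcs initially cap off the two $e$-sectors. After one
bypass they cap off the $w$-sectors, and after a second bypass in the
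same tile they cap off the $a$-sectors. A third bypass completes the
\emph{bypass triangle}.

We also need the dividing set on the wall $\bdry\Sigma\times I$ after
edge-rounding.
\begin{quote}
\emph{Wall rule.} Each endpoint of the dividing set on the bottom is
joined to the next endpoint on the top, in the counterclockwise
direction as seen from the front.
\end{quote}
To check the direction, take $\Sigma$ to be a tile. The rule moves the
bottom caps from the $e$-sectors to the $a$-sectors. The boundary
sphere therefore has one dividing curve after one bypass, and three
after two bypasses. With the opposite direction, a single bypass on a
tile would be overtwisted.

\subsection{Unlocked wheels}

\begin{prop}\label{necessary}
If some polygonal wheel is not locked, then $(\Sigma,\cC)$ is
overtwisted.
\end{prop}

\begin{proof}
Let $P$ be such a wheel, say a positive one, and let $\cS$ be the
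collection of its sides. We show that $(\Sigma,\cS)$ is overtwisted, by
induction on the number of returning sides. If no side returns, then
attaching $\cS$ turns $P$ into a disk bounded by a dividing curve, and
Giroux's criterion applies.

Now let $\delta$ be a returning side, and suppose that $(\Sigma,\cS)$
is tight. Let $Q$ be the face of $\cS$ containing the sector
$a^-$ of $\delta$. We may assume that $Q$ has an edge $\gamma$ that is
not an edge of $P$. This is clear if $Q$ meets $\bdry\Sigma$. It holds
if $Q$ is a polygon, since $P$ is not locked. Otherwise $Q$ contains an
essential simple closed curve $c$ such that each component of
$Q\setminus c$ has an edge. Realize $c$ as a Legendrian curve and fold
along it \cite{H1}. The folded surface lies in the invariant
neighborhood of $\Sigma$, agrees with $\Sigma$ near $\cS$, and has two
new dividing curves parallel to $c$. Tightness is preserved, $P$ is
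still not locked, and one of the new curves serves as $\gamma$.

Let $\delta'$ be an arc of attachment whose positive half runs in $P$,
close and parallel to $\delta^+$, and whose negative half runs in $Q$
to an interior point of $\gamma$. The only corners of the thin
rectangle between the two positive halves are the $w^+$ of $\delta$ and
the $a^+$ of $\delta'$. Hence $\delta'$ is trivial once $\cS$ has been
attached, and $(\Sigma,\cS\cup\{\delta'\})$ is tight. So is
$(\Sigma,\cS')$, where $\cS'=(\cS\setminus\{\delta\})\cup\{\delta'\}$.

Removing the thin rectangle from $P$ leaves a polygonal wheel $P'$ with
sides $\cS'$, and fewer of its sides return. Each negative face of
$\cS'$ either is a face of $\cS$ or has part of $\gamma$ in its
boundary. So $P'$ is not locked, which contradicts the inductive
hypothesis.
\end{proof}

\subsection{Facts from sutured Floer homology}

Let $(M,\xi)$ have convex boundary with dividing set $\gamma$. We work
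over $\Z/2$, and write $V(\xi)$ for the summand of $\SFH(-M,-\gamma)$
in the relative $\mathrm{Spin}^c$ structure of $\xi$. We use the
following results.

\begin{enumerate}
\item[(F1)] The invariant $\EH(\xi)\in V(\xi)$ vanishes if $\xi$ is
overtwisted. If it is nonzero, then so is the invariant of every
contact submanifold with convex boundary \cite{HKM2},
\cite[Corollary~1.2]{HKM3}.

\item[(F2)] Let $T\subset M$ be a properly embedded convex surface with
$\bdry$-parallel dividing set and nonempty Legendrian boundary, each
component of which meets $\gamma$. If $\EH(M\setminus T)\neq0$, then
$\EH(M)\neq0$ \cite[Theorem~6.2]{HKM2}.

\item[(F3)] If every component of $\Sigma\setminus\Gamma$ meets
$\bdry\Sigma$, then the invariant structure on $\Sigma\times S^1$ has
$\EH\neq0$ \cite[Theorem~1.5]{HKM3}. By (F1), the same is true of
$\Sigma\times I$.

\item[(F4)] A bypass attachment induces a map on $\SFH$ that preserves
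contact invariants \cite[Theorem~1.1]{HKM3} and respects the natural
bijection of relative $\mathrm{Spin}^c$ structures \cite{J3}. The three
maps of a bypass triangle form an exact triangle (Honda; see
\cite[Theorem~6.2]{EVZ} and \cite{LS}).

\item[(F5)] If $M$ is irreducible and $\bdry M\setminus\gamma$ is
compressible, then $\SFH(-M,-\gamma)=0$ \cite[Proposition~9.18]{J1}.

\item[(F6)] Suppose $\bdry M$ is connected and $V(\xi)\neq0$. If a
Legendrian curve $L\subset\bdry M$ meets $\gamma$ and bounds a disk in
$M$, then the rotation number with respect to this disk satisfies
\[
|\rot(L)|\le\tfrac12\#(L\cap\gamma)-1 .
\]
This is the adjunction inequality \cite[Theorem~4.1]{J2}, applied to
both orientations of the disk.
\end{enumerate}

By (F1) and Proposition~\ref{necessary}, it remains to prove
$(2)\Rightarrow(3)$. For the rest of this section, $\cC$ is simple and
every polygonal wheel is locked.

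\subsection{Removing inner faces that are not polygons}

Suppose that $E$ is an inner face of $\cC$ that is not a polygon.
Choose an essential simple closed curve $c\subset E$ such that each
component of $E\setminus c$ has an edge. Let $N$ be an annular
neighborhood of $c$, enlarged on each side by a finger that just
crosses an edge. Make $\bdry N$ Legendrian. Then $\Gamma\cap N$
consists of two $\bdry$-parallel arcs.

Let $T\subset N\times I$ be a properly embedded annulus that is the
graph of a function equal to $0$ on one component of $\bdry N$ and to
$1$ on the other. It is transverse to the vertical contact vector
field, so it is convex with $\bdry$-parallel dividing set. Form
$\Sigma'$ from $\Sigma\setminus N$ by gluing a separate copy of $N$ to
each of the two new boundary circles. Then $(\Sigma,\cC)\setminus T$
embeds in $(\Sigma',\cC)$. By (F1) and (F2), it suffices to show that
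$\EH(\Sigma',\cC)\neq0$.

The inner faces of $\cC$ in $\Sigma'$ are those in $\Sigma$ other than
$E$. A polygonal face of a subcollection cannot contain $E$, so the
polygonal wheels and their locks are unchanged. We repeat this step and
treat the components of the resulting surface separately. Since $\cC$
is simple, we may then assume:
\begin{equation}\label{star}
\text{every wheel is a polygon and is locked.}
\end{equation}
An inner component of $\Sigma\setminus\Gamma$ would be a wheel without
sides, and such a polygon is locked only on a sphere. So every
component of $\Sigma\setminus\Gamma$ meets $\bdry\Sigma$. In
particular, $M=\Sigma\times I$ is a handlebody.

\subsection{Exact triangles}

For $\sigma\colon\cC\to\{0,1,2\}$, let $\xi_\sigma$ be the contact
structure on $M$ obtained by attaching $\sigma(\delta)$ consecutive
bypasses of the bypass triangle in the tile of each $\delta$. Put
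$V_\sigma=V(\xi_\sigma)$. Thus $\xi_0$ is the invariant structure, and
$\xi_1$ is that of $(\Sigma,\cC)$.

A full bypass triangle changes the plane field only in a ball, so it
does not change the $\mathrm{Spin}^c$ structure. By (F4), three
functions that differ only at one arc therefore give an exact triangle
of the groups $V_\sigma$.

\begin{prop}\label{vanishing}
If $\sigma\neq0$ takes only the values $0$ and $2$, then $V_\sigma=0$.
\end{prop}

Granting this, the exact triangles and induction on $\#\sigma^{-1}(1)$
show that $V_\sigma=0$ whenever $\sigma$ takes the value $2$. Attach
the bypasses of $\cC$ one at a time. Each induced map lies in an exact
triangle whose third term vanishes, so the composite $V_0\to V_1$ is an
isomorphism. It takes $\EH(\xi_0)$, which is nonzero by (F3), to
$\EH(\Sigma,\cC)$. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{vanishing}]
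Let $\cS=\sigma^{-1}(2)$. There are two cases.

\medskip\noindent
\emph{Case 1: some face $P$ of $\cS$ is a wheel.} Say that $P$ is
positive, and let $Q$ be a lock for $P$. If a sector $w^-$ or $e^-$ of
an arc of $\cS$ lay in $Q$, then the adjacent sector $a^+$ would lie in
$P$, which is impossible. Hence $Q$ is a face of $\cS$, and all its
corners are $a$-corners. These are capped off on the top of $M$, so $Q$
becomes a disk bounded by a dividing curve. There are other dividing
curves on $\bdry M$, since $\Gamma$ meets $\bdry\Sigma$. A curve just
outside this disk is then essential in the complement of the dividing
set, and $V_\sigma=0$ by (F5).

\medskip\noindent
\emph{Case 2: no face of $\cS$ is a wheel.}

\begin{claim}
From any face of $\cS$ one can reach $\bdry\Sigma$ without crossing
$\Gamma$, and crossing half-arcs of $\cS$ only from the $a$-side to the
$w$-side.
\end{claim}

Suppose not. The faces that can be reached from the given one are then
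all inner. Regard them as the vertices of a directed graph, with one
edge for each of their $a$-corners. Deleting the corresponding arcs
from $\cS$ merges these faces into one inner face without $a$-corners.
This is a wheel, hence a polygon by \eqref{star}, so the graph is a
tree. A finite directed tree has a sink, and a sink is a face of $\cS$
that is a wheel. This contradiction proves the claim.

Fix $\delta\in\cS$. Starting from its middle point, follow shortest
routes as in the claim through its sectors $w^+$ and $w^-$. We obtain a
properly embedded arc $\lambda\subset\Sigma$ that crosses $\Gamma$ once
and crosses $k\ge0$ half-arcs of $\cS\setminus\{\delta\}$. Orient
$\lambda$ from its negative end to its positive end. It passes through
the tile of $\delta$ from $w^-$ to $w^+$. Each of its $k$ other
passages through a tile of $\cS$ goes from $a^+$ to $w^+$, or from
$w^-$ to $a^-$.

Let $L=\bdry(\lambda\times I)$, realized as a Legendrian curve. It
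meets the dividing set $\gamma$ of $\bdry M$ once on the bottom, twice
on the wall, and $1+2k$ times on the top. Thus
\[
\tfrac12\#(L\cap\gamma)-1=k+1 .
\]
To compute $\rot(L)$, let $X$ be a disk immersed in $\Sigma$, made of a
thin neighborhood of $\lambda$ and a separate copy of the tile for each
passage. Pull $\xi_\sigma$ back to the ball $X\times I$. Let $D$ be the
half of its boundary sphere that lies to the right of $\lambda$. Since
$D$ is convex and is homotopic to $\lambda\times I$ rel boundary, we
have $\pm\rot(L)=\chi(D_+)-\chi(D_-)$ by \cite{Ka}.

First suppose that no bypasses are attached. By the wall rule, $D$ has
two dividing arcs. One cuts off the top copy of $R_-$, and the other
cuts off the bottom copy of $R_+$. Both are negative regions of the
sphere, because signs are reversed on the bottom. So
$\chi(D_+)-\chi(D_-)=-1$.

Now attach the bypasses. This changes the dividing set only in the top
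copies of the tiles. The table lists the numbers of positive and
negative regions in the part of a tile to the right of $\lambda$.
\[
\begin{array}{c|c|c|c|c}
\text{passage}&\text{sectors on the right}&e\text{ capped}&
a\text{ capped}&\text{change in }\chi_+-\chi_-\\ \hline
w^-\to w^+ & a^-,\,e^+ & (2,1)&(1,2)&-2\\
a^+\to w^+ & a^-,\,e^+,\,w^- & (2,1)&(2,2)&-1\\
w^-\to a^- & e^+ & (1,1)&(1,2)&-1
\end{array}
\]
Hence $|\rot(L)|=k+3>k+1$, and $V_\sigma=0$ by (F6).
\end{proof}

\section{Proof of Theorem~\ref{pspace}}

We first recall Honda's algorithm. We then build surfaces on which it
reduces to a game on a graph, and use the game to simulate a
\PSPACE-complete problem.

\subsection{State traversal}

Let $(M,\xi)$ be a handlebody with convex boundary. Suppose that it is
cut into balls by disjoint convex disks whose Legendrian boundaries
meet the dividing set. A \emph{state} is a choice of dividing set,
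without closed curves, on each disk. It is \emph{valid} if every ball
has connected dividing set after edge-rounding. A \emph{transition}
from a valid state changes one disk by a bypass move. The move is
performed from the inside of an adjacent ball, and is allowed if, as a
move on the boundary of that ball, it leaves the dividing set
connected.

\begin{thm}[Honda \cite{H2}]\label{honda}
Suppose that $\xi$ is tight on each ball. Then $\xi$ is tight if and
only if every state that can be reached by transitions from the state
of $\xi$ is valid.
\end{thm}

This is the Gluing/Classification Theorem for handlebodies in
\cite{H2}, which is stated for a single ball. To reduce to that case,
join the balls along a tree by contact $1$-handles. This changes
neither the valid states nor the transitions. It does not affect
tightness, by Colin's theorem \cite{Co} (see also \cite{H2}).

We use disks $\lambda\times I$, where $\lambda\subset\Sigma$ is a
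properly embedded arc that is transverse to $\Gamma$ and misses the
tiles. Near $\lambda=\{y=0\}$ we may take the contact form to be
$\cos x\,dt+\sin x\,dy$, where $t$ is the coordinate on $I$. Here
$\bdry_y$ is a contact vector field. So, after a perturbation near the
wall, $\lambda\times I$ is convex with one vertical dividing arc over
each component of $\lambda\setminus\Gamma$. Cutting along this disk
gives $(\Sigma\setminus\lambda,\cC)$, and its two copies become parts
of the new wall. We call this the \emph{vertical state}.

\subsection{The upper bound}

Suppose that $\bdry\Sigma\neq\emptyset$. In polynomial time we can find
arcs that miss the tiles and cut $\Sigma$ into a disk $X$. A bypass on
a tight ball is trivial if it leaves the dividing set connected, and is
overtwisted otherwise \cite{H2}. So the ball $(X,\cC)$ is tight exactly
when $X$ has no closed dividing curve and the dividing set of the
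sphere stays connected as the bypasses are attached one at a time.

If this test fails, then $(\Sigma,\cC)$ is overtwisted. Otherwise we
apply Theorem~\ref{honda} to the vertical state. States have polynomial
size, and validity and transitions can be checked in polynomial time. A
nondeterministic machine can therefore search for an invalid state in
polynomial space. By Savitch's theorem \cite{Sa}, the problem lies in
\PSPACE.

\subsection{A game on a graph}\label{gamesec}

Let $G$ be a finite connected bipartite multigraph with vertex classes
$\cP$ and $\cQ$, and with all degrees at least $2$. Suppose that each
edge is \emph{solid} or \emph{dashed}, and that each vertex of $\cQ$
has equally many edges of the two kinds.

For $P\in\cP$ of degree $d$, let $X_P$ be a disk with $d$ dividing
arcs, each cutting off a negative half-disk. The $d$ positive intervals
of $\bdry X_P$ are its \emph{legs}.

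For $Q\in\cQ$ of degree $2m$, let $X_Q$ be a disk with $2m$ legs
$s_1,d_1,\dots,s_m,d_m$ in counterclockwise order. We call the $s_i$
solid and the $d_i$ dashed. The positive region of $X_Q$ consists of
$m$ strips, the $i$th of which joins $s_i$ to $d_i$. Draw arcs of
attachment $\delta_1,\dots,\delta_m$ as follows, with indices modulo
$m$. The arc $\delta_i$ crosses the $i$th strip from its outer side to
its inner side. It then runs through the central negative region and
ends on the inner side of the next strip, between $s_{i+1}$ and the
middle point of $\delta_{i+1}$. The only inner face is a central
polygon with $m$ corners, all of type $a^-$. After the bypasses are
attached, the positive region consists of strips joining $d_i$ to
$s_{i+1}$.

For each edge $PQ$ of $G$, glue a leg of $X_P$ to a leg of $X_Q$ of the
same kind as the edge. Use each leg once, respect the orientations, and
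glue along intervals slightly longer than the legs. Call the result
$(\Sigma_G,\cC_G)$. Its boundary lies in $R_-$. The $\bdry$-parallel
arcs required by our convention do not change the dividing set of
$\bdry(\Sigma_G\times I)$ up to isotopy, and we ignore them. Each
dividing curve follows a closed walk in $G$ without backtracking, so
$\Sigma_G$ has a tight neighborhood.

A \emph{labeling} of $G$ assigns an element of $\Z/3=\{0,+,-\}$ to each
end of each edge. We write the label at the $\cP$-end first. A vertex
is \emph{positive} if its labels include $+$ but not $-$. It is
\emph{negative} if they include $-$ but not $+$. Otherwise it is
\emph{dead}. The rules of the game are these.
\begin{itemize}
\item Initially, solid edges are labeled $(-,+)$ and dashed edges are
labeled $(-,0)$.
\item In a \emph{move}, a vertex lowers one of its labels by $1$,
provided that it does not become dead itself. The label at the other
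end of that edge rises by $1$.
\end{itemize}
Thus a solid edge is always $(-,+)$, $(0,0)$ or $(+,-)$, and a dashed
edge is always $(-,0)$, $(0,-)$ or $(+,+)$.

\begin{prop}\label{game}
$(\Sigma_G,\cC_G)$ is overtwisted if and only if some sequence of moves
produces a dead vertex.
\end{prop}

\begin{proof}
Cut along the vertical disks over the gluing intervals. There is one
ball for each vertex. It is tight by Theorem~\ref{main}, because the
pieces contain no wheels. Each disk has three parallel dividing arcs.
The only nontrivial transitions rotate them, so they remain parallel,
and each disk has three possible dividing sets.

Look at such a disk from outside one of its balls, with the top of
$\Sigma_G\times I$ pointing up. The dividing set of the ball crosses
the boundary of the disk at six points. In clockwise order, these are
two points $T_1,T_2$ on the top, a point $R$ on the right, two points
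$B_2,B_1$ on the bottom, and a point $L$ on the left. Three parallel
arcs are determined by the middle one. A bypass from outside the ball
changes the middle arc according to
\[
LR\ \longmapsto\ T_1B_2\ \longmapsto\ T_2B_1\ \longmapsto\ LR .
\]
By the wall rule, the vertical state has middle arc $T_2B_1$.

The disks on each ball form a ring, in which consecutive disks are
joined by three parallel dividing arcs. For $X_P$, one of these arcs
lies on the top, one on the wall and one on the bottom. For $X_Q$, one
lies on the wall. The other two lie on the bottom between $s_i$ and
$d_i$, and on the top between $d_i$ and $s_{i+1}$.

Give a disk the label $0$ at a ball if its dividing set carries the
three arcs on its left straight through to the three on its right. Let
a bypass from outside the ball raise the label by $1$. We obtain the
following table.
\[
\begin{array}{l|c|c|c|c}
\text{leg}&\text{left}&\text{right}&\text{middle arc for }0&
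\text{vertical state}\\ \hline
\text{of }X_P& T_1,L,B_1 & T_2,R,B_2 & LR & -\\
\text{solid, of }X_Q& T_2,T_1,L & R,B_2,B_1 & T_1B_2 & +\\
\text{dashed, of }X_Q& L,B_1,B_2 & T_1,T_2,R & T_2B_1 & 0
\end{array}
\]
So the vertical state gives the initial labeling.

If all the labels on a ball are $0$, it has three dividing curves. A
disk with a nonzero label joins the upper two arcs on one of its sides
and the lower two on the other, and the sign determines which side is
which. Ignore the zeros. Two consecutive opposite labels then enclose a
separate closed curve, while a nonempty ring of equal labels gives a
single zigzag curve. Hence the dividing set of a ball is connected
exactly when its vertex is not dead.

Finally, a bypass from inside one ball lowers the label there. It is a
bypass from outside the adjacent ball, and raises the label there. The
nontrivial transitions are thus the moves of the game, and
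Theorem~\ref{honda} applies.
\end{proof}

\subsection{The lower bound}

Consider the following problem. We are given a formula $\varphi$ in
conjunctive normal form that is satisfied when all its variables are
false, and a distinguished variable $z$. Starting from that assignment,
we may flip one variable at a time, as long as $\varphi$ stays
satisfied. Can $z$ be made true?

This problem is \PSPACE-hard. Indeed, consider a trivalent graph with
edge weights $1$ and $2$, oriented so that each vertex has incoming
weight at least $2$. Hearn and Demaine \cite{HD} proved that it is
\PSPACE-complete to decide whether a given edge can be reversed by
reversing edges one at a time while keeping this condition. Take one
variable for each edge, true when that edge is reversed, and write the
condition at each vertex as a set of clauses.

We normalize $\varphi$. Discard the clauses that contain a variable
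together with its negation. Add new variables $u,v$ and the clauses
$\neg u\vee v$ and $\neg v\vee u$, so that $u$ and $v$ can never be
flipped. Add the literal $u$ to every old clause, and add the clause
$\neg u\vee x$ for every old variable $x$. Now every variable occurs
positively, and every clause has literals of both signs. By repeating
literals, arrange that each clause has equally many positive and
negative occurrences, and at least two of each. None of this changes
the answer.

Define $G$ as follows.
\begin{itemize}
\item Each variable $x$ gives vertices $P_x\in\cP$ and $Q_x\in\cQ$.
Each clause $C$ gives a vertex $Q_C\in\cQ$.
\item Each negative occurrence of $x$ in $C$ gives a solid edge
$P_xQ_C$.
\item Each positive occurrence $\ell$ of $x$ in $C$ gives a vertex
$P_\ell\in\cP$ with dashed edges $P_\ell Q_C$ and $P_\ell Q_x$.
\item One more vertex $P_*\in\cP$ is joined to $Q_z$ by two dashed
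edges.
\item The vertices $P_x$ and $Q_x$ are joined by as many solid edges as
$Q_x$ has dashed edges.
\end{itemize}
This graph satisfies the conditions of Section~\ref{gamesec}, and
$(\Sigma_G,\cC_G)$ can be built from $\varphi$ in polynomial time.

\begin{prop}\label{simulation}
A dead vertex can be produced if and only if $z$ can be made true.
\end{prop}

\begin{proof}
Call a labeling \emph{regular} if no vertex is dead, every $Q_C$ is
positive, $P_x$ and $Q_x$ have opposite signs for every $x$, and no
dashed edge at any $Q_x$ is labeled $(+,+)$. A regular labeling defines
an assignment, in which $x$ is true when $P_x$ is positive. The initial
labeling is regular, and all variables are false in it. Every regular
labeling has the following properties.
\begin{enumerate}
\item[(a)] An edge $P_xQ_C$ is $(0,0)$ or $(-,+)$. In the second case
$x$ is false.
\item[(b)] An edge $P_\ell Q_C$ is $(-,0)$ or $(+,+)$, so its label at
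$P_\ell$ is nonzero. In the second case the edge $P_\ell Q_x$ is
$(0,-)$, and $x$ is true.
\item[(c)] The positive one of $P_x$ and $Q_x$ has nonzero labels only
on edges $P_xQ_x$. In particular, some edge $P_xQ_x$ is nonzero.
\end{enumerate}
By (a) and (b), a nonzero label at $Q_C$ comes from a true literal of
$C$. So the assignment satisfies $\varphi$.

Suppose that $z$ is false in a regular labeling. Then both edges at
$P_*$ are $(-,0)$, and no move is possible on them. A vertex can lower
a $0$ only if it is negative, a $+$ only if it has another nonzero
label, and a $-$ only if it has no other nonzero label. By (a)--(c),
the only possible moves are therefore the following.
\begin{enumerate}
\item On $P_xQ_C$, a negative $P_x$ changes $(0,0)$ to $(-,+)$, or
$Q_C$ changes $(-,+)$ to $(0,0)$.
\item On $P_\ell Q_C$, the vertex $P_\ell$ changes $(-,0)$ to $(+,+)$
when its other label is $0$, or $Q_C$ changes $(+,+)$ to $(-,0)$.
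\item On $P_\ell Q_x$, a negative $Q_x$ changes $(-,0)$ to $(0,-)$, or
a negative $P_\ell$ changes $(0,-)$ to $(-,0)$.
\item On $P_xQ_x$, the negative end makes a zero edge nonzero, or the
positive end makes one of several nonzero edges zero.
\item If the negative one of $P_x$ and $Q_x$ has a single nonzero
label, it lowers that label.
\end{enumerate}
Each of these leads to a regular labeling. In moves 1 and 3, the vertex
at the other end keeps its sign and, by (b) or (c), a nonzero label. In
move 2, the only nonzero label of $P_\ell$ changes sign, and $Q_C$
stays positive. In move 4, some edge $P_xQ_x$ stays nonzero. In move 5,
property (c) shows that the edge lies between $P_x$ and $Q_x$ and is
the only nonzero edge at either end, so both vertices change sign.
Move 5 flips $x$, and the other moves preserve the assignment. Hence,
if $z$ cannot be made true, then every labeling that can be reached is
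regular, and no vertex ever dies.

Conversely, take a regular labeling with $z$ false, and suppose that
flipping $x$ keeps $\varphi$ satisfied. We realize this flip by moves.
Each clause $C$ that involves $x$ contains it with only one sign, so
$C$ has a true literal in another variable. Make the corresponding
label at $Q_C$ nonzero, by move 1 or by moves 3 and 2. Then $Q_C$ can
set to zero all its labels that come from occurrences of $x$, by moves
1 and 2. Move 3 now makes every edge $P_\ell Q_x$ equal to $(-,0)$. At
this point all the nonzero labels at $P_x$ and $Q_x$ lie on edges
$P_xQ_x$. Move 4 reduces these to a single edge, and move 5 flips $x$.

So if $z$ can be made true, we reach a regular labeling in which $Q_z$
is negative. Then $Q_z$ can change both edges $P_*Q_z$ to $(0,-)$,
after which $P_*$ is dead.
\end{proof}

Propositions~\ref{game} and~\ref{simulation} show that overtwistedness
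is \PSPACE-hard for surfaces with boundary. So is tightness, since
\PSPACE\ is closed under complements.

\subsection{Closed surfaces}

Cap off each boundary component of $\Sigma_G$ by a one-holed torus that
is negative except for a positive nonseparating annulus. Call the
resulting closed convex surface $\widehat\Sigma$. We claim that
$(\widehat\Sigma,\cC_G)$ is tight if and only if $(\Sigma_G,\cC_G)$ is.
The first contains the second, so one direction is clear.

Suppose that $(\Sigma_G,\cC_G)$ is tight. In each cap choose a
Legendrian simple closed curve that crosses the positive annulus once.
Consider the infinite cyclic cover of $\widehat\Sigma$ dual to the
union of these curves. An overtwisted disk would lift to the part of
the cover that lies over a surface $Z$, made of $n$ consecutive copies
of $\widehat\Sigma$ cut along the curves.

In $Z$, each cap is covered by an annulus with $n$ holes. This annulus
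has two spanning dividing arcs, and the holes lie in its negative
region. The $n$ copies of $\Sigma_G$ are glued to the holes. Cut off a
collar of each hole by an arc in the negative region with both ends on
$\bdry Z$, choosing these arcs disjointly. The pieces are $n$ copies of
$\Sigma_G$ and some annuli with two spanning dividing arcs, and all are
tight. The vertical disk over each cutting arc has a single dividing
arc. So the contact manifold over $Z$ is obtained from tight pieces by
attaching contact $1$-handles, and it is tight by \cite{Co}. This
proves the claim and completes the proof of Theorem~\ref{pspace}.
\qed

\section{Locked wheels and tightness}

The two examples below use the pieces of Section~\ref{gamesec}. The
first shows that Theorem~\ref{main} goes beyond universal tightness.

\begin{ex}\label{tightex}
Let $k\ge2$. Take $X_P$ with $k$ legs and $X_Q$ with $k$ solid legs.
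Glue these legs by any bijection, and leave the dashed legs free. The
regions $R_\pm$ are disks. The only wheel is the positive inner face,
and the central polygon of $X_Q$ locks it. So the result is tight by
Theorem~\ref{main}. The wheel is a virtual pinwheel, so the result is
not universally tight, by \cite[Theorem~1.3]{HKM1}. For $k=2$ this is a
neighborhood of the pinwheel and anti-pinwheel on the torus that are
analyzed in \cite[Section~4]{HKM1}. For $k=3$ the surface is a pair of
pants or a one-holed torus, and every genus occurs as $k$ grows.
\end{ex}

The second example shows that two bypasses already suffice to defeat
condition (2) of Theorem~\ref{main} when $\cC$ is not simple.

\begin{ex}\label{otex}
Let $G$ have three vertices $P$, $Q$ and $P_*$, with two solid edges
$PQ$ and two dashed edges $P_*Q$. Then $\Sigma_G$ is a one-holed torus
with two arcs of attachment. The only polygonal wheel is the face
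corresponding to $P$, and it is locked. Nevertheless
$(\Sigma_G,\cC_G)$ is overtwisted. First $Q$ changes one solid edge to
$(0,0)$. Next $P$ changes the other to $(+,-)$. Then $Q$ changes both
dashed edges to $(0,-)$, and $P_*$ is dead. The collection is not
simple, because the two positive faces together form an annular wheel.
\end{ex}

For closed surfaces, Theorem~\ref{pspace} gives only a lower bound. Our
proof of the upper bound needs $\Sigma\times I$ to be a handlebody, and
Theorem~\ref{main} needs $\cC$ to be simple. We have not settled the
case that remains.

\begin{q}
If $\Sigma$ is closed and $\cC$ is not simple, is the tightness of
$(\Sigma,\cC)$ decidable? Is it decidable in polynomial space?
\end{q}

\end{document}
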